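\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
\LARGE\textbf{Constrained-degree percolation in random environment\\ in every dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Give the vertices of $\Z^d$ i.i.d.\ constraints $\kappa_v$. The edges try to open at independent uniform times, and an attempt is refused if it would raise the degree of some $v$ above $\kappa_v$. We prove that the critical time $t_c$ is less than $1$ in every dimension $d\ge3$ if $\P(\kappa\ge4)\ge0.999$, and on the square lattice if $\P(\kappa\ge3)\ge0.98$. For every constraint law we also find the limit of $2d\,t_c$ as $d\to\infty$, and show that it is finite when $\E[\kappa(\kappa-2)]>0$. For constant constraints, this gives the conjectured non-trivial phase transition for all $\kappa\ge4$, and for $\kappa=3$ in all but finitely many dimensions. The proofs use a contour estimate, a second moment bound for oriented paths, and a local comparison with Poisson trees.
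\end{abstract}

{\footnotesize Keywords: constrained-degree percolation; random environment; contours; second moment; high dimension}

\section{Introduction}

In constrained-degree percolation, which goes back to Teodoro \cite{Te}, the edges of a graph are offered in random order, and each is accepted unless one of its ends already has $\kappa$ accepted edges. The resulting measure has infinite range of dependence, and satisfies neither the FKG inequality nor the finite energy property. Even the existence of an infinite cluster is therefore hard to decide.

De Lima, Sanchis, dos Santos, Sidoravicius and Teodoro \cite{LSSST} proved that $t_c<1$ on the square lattice for $\kappa=3$, and that for $\kappa=2$ there is no percolation in any dimension. Sanchis, dos Santos and Silva \cite{SSS} then made the constraints random. They showed that the square lattice still percolates when the time and the density of vertices with constraint $3$ both exceed $1-\eta$. Their $\eta>0$ comes from a continuity argument and is not explicit. That theorem is the starting point of this paper.

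For $d\ge3$, the best results I know of are those of Hartarsky and de Lima \cite{HL}, for constant constraints. They prove $t_c\le1.7/d$ when $10\le\kappa<2d$. They also treat $(d,\kappa)=(3,5)$ and some pairs with $7\le\kappa\le9$ and $d\le16$, and show that $2d\,t_c\to1$ when $d$ and $\kappa$ both diverge. The transition is conjectured to be non-trivial for all $\kappa\ge3$ and all $d\ge2$; see \cite[Section 1.2]{HS}, and \cite{AAL} for simulations. Later work has dealt with subcritical decay \cite{SS,HS} and uniqueness of the infinite cluster \cite{APSST,Ti}. On finite graphs of large degree, R\'ath, Sz\H{o}ke and Warnke \cite{RSW} identified the local limit of the process and gave a spectral description of its critical time; see also \cite{RS}.

Here we make the theorem of \cite{SSS} explicit and extend it to every dimension, with a required constraint that does not grow with $d$. We then determine the asymptotics of $t_c$ in high dimension for an arbitrary constraint law.

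\subsection{The Model}

Let $\LL^d$ be the nearest-neighbour lattice on $\Z^d$, $d\ge2$, and let $\rho=(\rho_j)_{j\ge0}$ be a law on the non-negative integers. The constraints $\kappa_v$ have law $\rho$, the clocks $U_e$ are uniform on $[0,1]$, and all these variables are independent. We write $\P$ for their joint law and $\kappa$ for a generic constraint.

All edges start closed. A vertex $v$ is \emph{saturated} at time $s$ if $\kappa_v$ of its edges have opened strictly before $s$. The edge $e$ \emph{rings} at time $U_e$, and opens for ever if neither of its ends is then saturated. This defines the process almost surely \cite{SSS}. Let $\P_{\rho,t}$ be the law of the configuration at time $t$, and set
\[
t_c(d,\rho)=\inf\{t\in[0,1]:\P_{\rho,t}(0\leftrightarrow\infty)>0\},\qquad\inf\emptyset=\infty .
\]
Comparison with Bernoulli percolation gives $t_c>0$.

\begin{thm}\label{main}
We have $\P_{\rho,t}(0\leftrightarrow\infty)>0$ in each of the following cases.
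\begin{enumerate}
\item[(I)] $d=2$, $\P(\kappa\ge3)\ge0.98$ and $t\ge0.98$.
\item[(II)] $d=2$, $\rho_0=\rho_1=0$, $\rho_2\le1/6$ and $t\ge0.98$.
\item[(III)] $d=3$, $\P(\kappa\ge4)\ge0.999$ and $t\ge0.999$.
\item[(IV)] $d\ge4$, $\P(\kappa\ge4)\ge0.98$ and $t\ge0.98$.
\end{enumerate}
\end{thm}

Case (I) gives the theorem of \cite{SSS} with $\eta=1/50$. For the second result, let $\Poi(x)$ be a Poisson variable of mean $x$, independent of $\kappa$. Define $\Lambda$ and $g$ by
\[
\Lambda(0)=0,\qquad\Lambda'(s)=\P\big(\Poi(\Lambda(s))<\kappa\big),\qquad g(s)=\P\big(\Poi(\Lambda(s))\le\kappa-2\big).
\]
Let $T_\tau$ be the operator on $L^2[0,\tau]$ with kernel $g(s\vee u)$, and put $\tau_c(\rho)=\inf\{\tau:\|T_\tau\|>1\}\in[1,\infty]$.

\begin{thm}\label{high}
For every law $\rho$,
\[
\lim_{d\to\infty}2d\,t_c(d,\rho)=\tau_c(\rho).
\]
Moreover, $\tau_c(\rho)<\infty$ whenever $\E[\kappa(\kappa-2)]>0$.
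\end{thm}

The last condition is that of Molloy and Reed \cite{MR}. For the laws on $\{0,1,2,3\}$ considered in \cite{SSS} it reads $3\rho_3>\rho_1$. In particular, when $\rho_1=0$, any positive density of constraint $3$ produces percolation in high enough dimension.

\begin{corollary}
For a constant constraint $\kappa\ge4$, we have $t_c<1$ in every dimension $d\ge2$. For $\kappa=3$, we have $t_c<1$ in all but finitely many dimensions.
\end{corollary}

This does not prove the whole conjecture. The case $\kappa=3$ remains open for $3\le d<d_0$, and we do not compute $d_0$. Also, case (II) does not reach the planar law $\rho_2=\rho_3=1/2$, which percolates according to the simulations in \cite{FSZD}.

\subsection{Organization}

Section \ref{contours} bounds the probability of blocking contours for $d=2,3$. Contours were first used for this model in \cite{LSSST}, but we need none of the estimates obtained there. Section \ref{paths} treats $d\ge4$ by adapting the second moment method of Cox and Durrett \cite{CD}. Section \ref{trees} compares the high-dimensional lattice with a tree. Theorems \ref{main} and \ref{high} are proved in Section \ref{proofs}.

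\section{Blocking Contours}\label{contours}

In this section we are in case (I), (II) or (III). Put $t=1-\epsilon$, where $\epsilon=1/50$ if $d=2$ and $\epsilon=10^{-3}$ if $d=3$. Choose i.i.d.\ variables $k_v\le\kappa_v$, independent of the clocks, as follows. In cases (I) and (III), $k_v=0$ with probability $\epsilon$ and $k_v=d+1$ otherwise. In case (II), $k_v=2$ with probability $1/6$ and $k_v=3$ otherwise. For $d=3$, identify $\Z^2$ with $\Z^2\times\{0\}$.

A \emph{contour} is a self-avoiding circuit of the dual of $\LL^2$, of length greater than $4$, that surrounds the origin. We identify it with the set of edges it crosses. It is \emph{blocking} if none of these edges has its ends joined by an open path of $\LL^d$ at time $t$.

\begin{thm}\label{peierls}
In cases (I), (II) and (III), $\sum_\Gamma\P(\Gamma\text{ is blocking})<\infty$.
\end{thm}

We use the following case of Finner's inequality \cite{Fi}. If $f_1,\dots,f_m\ge0$ are functions of independent variables, and each variable appears in at most two of them, then
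\begin{equation}\label{finner}
\E\prod_if_i\le\prod_i\|f_i\|_2 .
\end{equation}

Fix a contour $\Gamma$. For an end $v$ of one of its edges, let $j_v\in\{1,2,3\}$ be the number of edges of $\Gamma$ at $v$. Let $M_v$ be the $k_v$-th smallest clock among the other $2d-j_v$ edges at $v$, with $M_v=0$ if $k_v=0$ and $M_v=1$ if $k_v>2d-j_v$. The law of $Y_v=1-M_v$ is given by the \emph{type} of $v$:
\[
\begin{array}{c|c|c}
\text{type}&\text{definition}&\text{law of }Y_v\\\hline
\ty B&k_v=0&Y_v=1\\
\ty L&j_v=1,\ k_v=d+1&\mathrm{Beta}(d-1,d+1)\\
\ty L'&j_v=1,\ k_v=2&\mathrm{Beta}(2,2)\\
\ty C&j_v=2,\ k_v=2d-2&\mathrm{Beta}(1,2d-2)\\
\ty O&k_v>2d-j_v&Y_v=0
\end{array}
\]
If $j_v=3$, the \emph{middle edge} of $v$ is the edge of $\Gamma$ at $v$ that is perpendicular to the other two. For $d=3$ only, we write $\ty O^*$ for the type of an $\ty O$ vertex regarded as an end of its own middle edge.

Define symmetric weights $w$ by $w(\ty B,\cdot)=1$ and by the following tables. The rows $b$ and $\theta$ are explained in the next proof. All decimals are rounded up.
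{\small
\[
\begin{array}{c|cccccccccc}
d=2&\ty{LL}&\ty{LL'}&\ty{L'L'}&\ty{LC}&\ty{L'C}&\ty{LO}&\ty{L'O}&\ty{CC}&\ty{CO}&\ty{OO}\\\hline
b&23/140&23/70&3/7&.2760&.3785&1/10&3/10&\sqrt{5/42}&\sqrt{1/15}&0\\
w&.406&.574&.655&.526&.616&.317&.549&.588&.509&.02
\end{array}
\]
\[
\begin{array}{c|cccccccc}
d=3&\ty{LL}&\ty{LC}&\ty{LO}&\ty{CC}&\ty{CO}&\ty{OO}&\ty{LO^*}&\ty{CO^*}\\\hline
b&149/693&.1829&1/7&\sqrt{92/3465}&\sqrt{1/70}&0&1/7&\sqrt{1/70}\\
\theta&.585&.736&.736&.718&.718&.718&1&1\\
w&.368&.367&.325&.343&.293&.001&.378&.346
\end{array}
\]}
For $e\in\Gamma$, let $w_e$, $b_e$ and $\theta_e$ be the entries given by the types of its ends. Put $\theta_e=1$ if $d=2$. Every column satisfies
\begin{equation}\label{columns}
(b+\epsilon^2)\theta\le w^2 .
\end{equation}

\begin{lemma}\label{product}
$\P\big(\Gamma\text{ is blocking}\mid(k_v)_{v\in\Z^2}\big)\le\prod_{e\in\Gamma}w_e$.
\end{lemma}

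\begin{proof}
All expectations below are conditional on $(k_v)_{v\in\Z^2}$.

\emph{Step 1: closed edges.} If $\Gamma$ is blocking, its edges are closed at time $t$. A vertex $v$ with $k_v>0$ is then unsaturated at all times $s\le t\wedge M_v$. Hence each $e=\langle u,v\rangle\in\Gamma$ satisfies
\[
U_e\ge1-R_e,\qquad\text{where }R_e=\max(\epsilon,Y_u,Y_v).
\]
Given everything except the clocks on $\Gamma$, these inequalities hold with probability $\prod_eR_e$.

\emph{Step 2: detours.} This step concerns $d=3$; for $d=2$ there are no detours. The edges of $\Gamma$ that are not middle edges and have no $\ty B$ end form a bipartite graph of maximum degree at most $2$. Give them signs $\pm$ so that edges sharing a vertex have opposite signs. The $\ty{LL}$ edges are isolated, and we give them both signs. To an edge $\langle u,v\rangle$ with sign $\sigma$ associate the \emph{detour} $u,u',v',v$, where $x'=x+\sigma e_3$. Detours with the same sign are vertex-disjoint.

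Let $s,r,s'$ be the three successive clocks of a detour. Call it \emph{successful} if
\begin{itemize}
\item $s\le t\wedge M_u$, $\ s'\le t\wedge M_v$, $\ r\le t$, and $k_{u'}=k_{v'}=4$;
\item at each of $u'$ and $v'$, the two edges of the detour are among the first four to ring.
\end{itemize}
By Step 1, if $\Gamma$ is blocking then a successful detour would be open. So no detour is successful.

Let $D$ be the probability of success given all variables except $r$, and let $G(m)=1-4m^3+3m^4$ be the probability that at most two out of four clocks ring before $m$. Since $1-(1-D)^2=\int_0^D2(1-r)\,dr$, the mean of $(1-D)^2$ given the clocks of the edges that meet $\Z^2$ is $1-\phi$, where
\[
\phi=(1-\epsilon)^2\,\mathbf 1\{s\le t\wedge M_u,\ s'\le t\wedge M_v\}\int_0^t2(1-r)G(s\vee r)G(s'\vee r)\,dr .
\]
The clock $r$ is used by no other detour, and every other variable off the plane is used by at most two. So Step 1 and \eqref{finner} give
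\[
\P(\Gamma\text{ is blocking})\le\E\Big[\prod_{e\in\Gamma}R_e\prod_{\text{detours}}(1-\phi)^{1/2}\Big].
\]

\emph{Step 3: decoupling.} Split the edges of $\Gamma$ into two classes, according to the parity of the end lying inside $\Gamma$. The two classes have no end in common. If two ends from the same class are adjacent, then one is inside and the other outside, so the edge between them belongs to $\Gamma$. Thus, within a class, different vertices use disjoint sets of clocks.

Let $\tilde\E$ be the expectation when every vertex has its own independent copies of its $2d-j_v$ clocks. The Cauchy--Schwarz inequality, applied to the two classes, gives the first inequality in
\begin{equation}\label{split}
\P(\Gamma\text{ is blocking})^2\le\tilde\E\Big[\prod R_e^2\prod(1-\phi)\Big]\le\tilde\E\Big[\prod R_e^2\Big]\,\tilde\E\Big[\prod(1-\phi)\Big].
\end{equation}
For the second, record at each vertex with $k_v>0$ which vertical clocks exceed $M_v$, and the ratios to $M_v$ of those that do not. These data are independent of $(M_v)$. Given them, $\prod R_e^2$ is non-increasing and $\prod(1-\phi)$ is non-decreasing in the independent variables $M_v$. Harris' inequality applies.

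\emph{Step 4: the first factor.} Edges with a $\ty B$ end contribute $1$. For the others, use $R_e^2\le\epsilon^2+(Y_u\vee Y_v)^2$. Integrate out the variables $Y_v$ of types $\ty L$ and $\ty L'$, each of which appears once. The remaining random ones have type $\ty C$ and appear at most twice. By \eqref{finner}, the first factor is at most $\prod(b_e+\epsilon^2)$. Here $b_e$ is the $L^2$ norm of $(Y_u\vee Y_v)^2$ after averaging over its variables of type $\ty L$ or $\ty L'$.

These norms are given by polynomial integrals and form the rows $b$. For the three decimal entries, $\E[(Y\vee y)^2]$ is respectively
\[
\tfrac1{10}+2y^3-\tfrac32y^4+\tfrac25y^5,\qquad\tfrac3{10}+\tfrac32y^4-\tfrac45y^5,\qquad y^2+2(1-y)^5-3(1-y)^6+\tfrac87(1-y)^7,
\]
which gives $b^2=0.07616\ldots$, $0.14320\ldots$ and $0.03341\ldots$.

\emph{Step 5: the second factor.} At a vertex $u$ of type $\ty C$ or $\ty O$, the condition $s\le M_u$ is automatic and different detours use different clocks. So the second factor is a product over edges. Put
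\[
f(r)=\int_0^1G(s\vee r)\,ds=\tfrac35-3r^4+\tfrac{12}5r^5,\qquad J=\int_0^12(1-r)f(r)^2\,dr=\tfrac{544}{1925}.
\]
At an $\ty L$ vertex, $\P(s>M_u\mid s)=s^4$, so imposing $s\le M_u$ lowers $f(r)$ by at most $\int_0^1s^4G(s)\,ds=1/30$. Also $\int_0^12(1-r)f(r)\,dr=18/35$. The cut-off at $t$ costs less than $10^{-6}$, because $G(t)\le6\epsilon^2$. Hence a detour with $i$ ends of type $\ty L$ has
\[
\tilde\E\phi\ge J_i:=(1-\epsilon)^2\big(J-\tfrac{3i}{175}\big)-10^{-6}.
\]
Edges with one detour contribute at most $1-J_0\le0.718$ or $1-J_1\le0.736$. For an $\ty{LL}$ edge, dropping the indicators bounds $\phi^+$ and $\phi^-$ by independent variables of mean at most $J$. Such an edge therefore contributes at most $1-2J_2+J^2\le0.585$. This is the row $\theta$, and the lemma follows from \eqref{columns} and \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{peierls}]
Let $\sigma_j$ be the random type of a vertex with $j_v=j$. Define
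\[
\bar w(\alpha)=\E\,w(\sigma_1,\alpha),\qquad w_0=\E\,\bar w(\sigma_1),\qquad\mu_\alpha=\P(\sigma_2=\alpha)+\P(\sigma_3=\alpha)\,\bar w(\alpha^*),
\]
where $\alpha^*=\alpha$ unless $d=3$ and $\alpha=\ty O$. The tables give, for every type $\alpha$ occurring in the case at hand,
\begin{equation}\label{double}
\E[w(\sigma_2,\alpha)^2]\le\bar w(\alpha)^2 .
\end{equation}
Apart from the equality for $\alpha=\ty B$, the closest instance is $\alpha=\ty L$ in case (III), where $0.13555\ldots\le0.13588\ldots$. The tables also give the following upper bounds, to which we add trial values $y_\alpha$:
{\small
\[
\begin{array}{c|ccc|ccc|ccc}
&w_0&\bar w(\ty C)&\bar w(\ty O)&\mu_{\ty C}&\mu_{\ty O}&\mu_{\ty B}&y_{\ty C}&y_{\ty O}&y_{\ty B}\\\hline
\text{(I)}&.4296&-&.3307&-&1.3041&.04&-&.54&.07\\
\text{(II)}&.4596&.541&.3557&1/6&1.189&-&.15&.527&-\\
\text{(III)}&.3693&.3677&.3257&.999&.3783&.002&.655&.198&.004
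\end{array}
\]}
Let $\alpha,\alpha'$ range over those of $\ty C,\ty O,\ty B$ that occur, and recall that $\bar w(\ty B)=1$. Substitution shows that
\begin{equation}\label{super}
y_\alpha>\mu_\alpha\Big(\bar w(\alpha)+\sum_{\alpha'}w(\alpha,\alpha')y_{\alpha'}\Big),\qquad S:=w_0+2\sum_\alpha\bar w(\alpha)y_\alpha<1 .
\end{equation}
Indeed $S<0.93$, $S<0.997$ and $S<0.989$ in the three cases.

We now average Lemma \ref{product} over $(k_v)$. Two perpendicular edges of $\Gamma$ at a vertex are consecutive along $\Gamma$, and we call such a vertex a \emph{pivot}. Any other vertex has one edge of $\Gamma$ or two opposite ones. By \eqref{double} and Cauchy--Schwarz, the average does not decrease if a vertex with two opposite edges is replaced by two independent vertices with $j=1$. Make these replacements one at a time. The resulting weight depends only on the cyclic word of left turns, right turns and straight steps of $\Gamma$.

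Open this word next to an edge of $\Gamma$ on the positive horizontal axis. This changes the weight by a bounded factor, since $10^{-3}\le w\le1$. The straight steps cut the linear word into \emph{staircases}, whose weights multiply.

A staircase without turns is a single edge, of weight $w_0$. In any other staircase, the pivots correspond to the maximal runs of equal turns. These runs alternate between left and right and have length one ($j=2$) or two ($j=3$). Consecutive pivots share an edge. The first edge, the last edge and the middle edges each lead to a vertex with $j=1$. So the total weight of all staircases is
\[
w_0+2\sum_{m\ge1}\ \sum_{\alpha_1,\dots,\alpha_m}\bar w(\alpha_1)\,\mu_{\alpha_1}\,w(\alpha_1,\alpha_2)\,\mu_{\alpha_2}\cdots\mu_{\alpha_m}\,\bar w(\alpha_m)\le S,
\]
as one sees by iterating \eqref{super}. Since \eqref{super} is strict, the total stays below $1$ when each edge carries an extra factor $z>1$ close to $1$. Therefore the total weight of the words with $\ell$ edges is $O(z^{-\ell})$. A contour of length $\ell$ has at most $\ell$ possible starting edges on the axis, and the theorem follows.
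\end{proof}

\section{Correlations of Oriented Paths}\label{paths}

Now let $d\ge4$, $n=2d-2$, $t=0.98$ and $p=\P(\kappa\ge4)\ge0.98$. Consider paths $\gamma=(\gamma_0,\dots,\gamma_N)$ from the origin with steps in $\{e_1,\dots,e_d\}$. Let $A_\gamma$ be the event that
\begin{itemize}
\item all clocks on $\gamma$ are at most $t$;
\item for $0<i<N$, we have $\kappa_{\gamma_i}\ge4$, and the two edges of $\gamma$ at $\gamma_i$ are among the first four to ring there.
\end{itemize}
On $A_\gamma$, all edges of $\gamma$ except perhaps the first and the last are open at time $t$. Let $Z_N=\sum_\gamma\mathbf 1_{A_\gamma}$.

\begin{thm}\label{second}
In case (IV), $\sup_{N\ge2}\E[Z_N^2]/(\E Z_N)^2<\infty$.
\end{thm}

Let $G_j(m)=\P(\mathrm{Bin}(j,m)\le2)=\P(V_j>m)$, where $V_j$ is the third smallest of $j$ uniform variables. Let $K_j$ be the operator on $L^2[0,1]$ with kernel $G_j(s\vee u)\mathbf 1\{s\vee u\le t\}$, and put $q=\|K_n\|$.

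A non-negative non-increasing function of $s\vee u$ is a mixture of kernels $\mathbf 1_{[0,a]}(s)\mathbf 1_{[0,a]}(u)$. So $K_n$ is positive semidefinite, and it has a non-negative top eigenfunction. No edge off $\gamma$ joins two vertices of $\gamma$. Hence, for some $c_1=c_1(d)>0$,
\begin{equation}\label{first}
\P(A_\gamma)=p^{N-1}\langle1,K_n^{N-1}1\rangle\ge c_1(pq)^{N-1}.
\end{equation}

For $a=2,3,4$, consider the probability that $a$ given edges at a vertex are among the first four to ring, as a function of their $a$ clocks. Let $h_a$ be its $L^2$ norm. Then $h_a^2$ is the probability that each of two independent families of $2d-a$ clocks has at most $4-a$ members below the largest of $a$ further clocks. The total number of members below it equals $i$ with probability $\binom{a-1+i}{i}/\binom{4d-a}{a}$, and these members form a uniform $i$-subset. Thus
\[
h_2^2=\frac{6+\frac{6n}{2n-1}+\frac{15n(n-1)}{2(2n-1)(2n-3)}}{\binom{2n+2}2},\qquad h_3^2=\frac{4+\frac{6(n-1)}{2n-3}}{\binom{2n+1}3},\qquad h_4^2=\frac1{\binom{2n}4}.
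\]

\begin{lemma}\label{norms}
The number $(n+1)q$ is at least $2.42$ for $d=4$, at least $2.36$ for $d=5$, and at least $2.18$ for $d\ge6$. Moreover $\|K_{n-1}\|\le\beta q$, where $\beta=(n-2)/(n-3)$.
\end{lemma}

\begin{proof}
The kernel $(n+1)G_n(s\vee u)$ is positive semidefinite. It has trace $3$ and squared Hilbert--Schmidt norm $H=(n+1)^2h_2^2$. We have $H\ge6.216$ for $d=4$, $H\ge6.01$ for $d=5$, and $H\ge\frac12(6+3+\frac{15}8)=\frac{87}{16}$ always. The top eigenvalue $Q$ satisfies $H\le3Q$, so $Q>3/2$. It also satisfies $H\le Q^2+(3-Q)^2$. Therefore $Q\ge\frac12(3+\sqrt{2H-9})$, which exceeds $2.426$, $2.368$ and $2.184$ respectively. The cut-off at $t$ changes the norm by at most $(n+1)G_n(t)\le(n+1)\binom n2 50^{2-n}<10^{-4}$.

Next, write $V_j=1-\exp\big(-\frac{\xi_1}j-\frac{\xi_2}{j-1}-\frac{\xi_3}{j-2}\big)$ with independent standard exponential $\xi_i$. Concavity gives $V_n\ge V_{n-1}/\beta$. Hence $K_{n-1}(s,u)\le K_n(s/\beta,u/\beta)$, and the latter kernel has norm at most $\beta q$.
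\end{proof}

Let $\gamma,\gamma'$ be independent oriented walks with uniform steps, and put $\Delta_i=\gamma_i-\gamma_i'$. Let $\mathcal H=\{e_a-e_b:a\ne b\}$, and let $r_d$ be the probability that the chain $\Delta$, started in $\mathcal H$, ever hits $0$.

\begin{lemma}\label{return}
We have $1/r_d>3.9$ for $d=4,5$, and $1/r_d\ge1+0.8d$ for $d\ge6$.
\end{lemma}

\begin{proof}
The number $r_d$ is the return probability of the walk with steps uniform on $\mathcal H$. For $d=4$ this is simple random walk on the face-centred cubic lattice. Its expected number of visits to the origin is $1.34466\ldots$ by Watson \cite{Wa}, so $1/r_4>3.9$.

In general, the expected number of visits is the average of $1/(1-\chi_d)$ over $[0,2\pi]^d$, where $\chi_d$ is the characteristic function of a step. Now $\chi_5$ is the mean of the five copies of $\chi_4$ obtained by omitting one coordinate. Jensen's inequality gives $r_5\le r_4$.

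Let $d\ge6$ and $u_k=\P(\Delta_k=0)$. Since $\sum_{k\ge0}u_k=\frac d{(d-1)(1-r_d)}$, we have
\[
\frac1{r_d}=1+\frac d{(d-1)\Sigma},\qquad\text{where }\Sigma=\sum_{k\ge2}(u_k-d^{-k}).
\]
Now $u_k\le\max_x\P(\gamma_k=x)$. This maximum is non-increasing in $k$ and at most $k!/d^k$. For $k=jd$ it equals $(jd)!/(j!^d\,d^{jd})$, which is at most $\sqrt d\,(2\pi j)^{-(d-1)/2}$ by Stirling's formula. Hence
\[
(d-1)\Sigma\le(d-1)\Big[\frac1{d^2}+\frac5{d^3}+\frac{23}{d^4}+\frac{120(2d-5)}{d^5}+d^{3/2}\sum_{j\ge2}(2\pi j)^{-(d-1)/2}\Big].
\]
The right side decreases, term by term, for $d\ge6$. At $d=6$ it is less than $1.14<1/0.8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
A \emph{contact} is an edge outside $\gamma\cup\gamma'$ that joins a vertex of $\gamma$ to a vertex of $\gamma'$. A contact between levels $i$ and $i+1$ requires $\Delta_i=e_a-e_b\in\mathcal H$. It then occurs when exactly one of the events ``$\gamma$ steps by $e_b$'' and ``$\gamma'$ steps by $e_a$'' occurs. This has probability $2(d-1)/d^2$, produces a single contact, and leaves $\Delta_{i+1}\in\mathcal H$. If both events occur, then $\Delta_{i+1}=0$.

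Enlarge $A_\gamma\cap A_{\gamma'}$ by ignoring each contact in the ranking at its lower end. Given the clocks on $\gamma\cup\gamma'$, the conditions at different vertices are now independent. Those at level $i$ define a kernel from the clocks of the path edges entering that level to the clocks of those leaving it. The operator norm of this kernel, divided by $(pq)^2$, is at most
\[
\psi_i=\begin{cases}
1&\text{if $\Delta_i\ne0$ and no contact joins levels $i$ and $i+1$},\\
\beta&\text{if $\Delta_i\ne0$ and there is such a contact},\\
1/(pq)&\text{if $\Delta_i=0$ and $\gamma_i$ has degree $2$ in $\gamma\cup\gamma'$},\\
h_a/(pq^2)&\text{if $\Delta_i=0$ and $\gamma_i$ has degree $a\in\{3,4\}$ in $\gamma\cup\gamma'$}.
\end{cases}
\]
In the first two cases the kernel is a tensor product. In the last we use the Hilbert--Schmidt norm. By \eqref{first}, it is enough to bound $\E\prod_{0<i<N}\psi_i$ uniformly in $N$.

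Put $x=h_4/(pq^2)$ and $y=h_3^2/(pq^3)$. After $\Delta$ arrives at $0$, the walks share exactly $k$ edges with probability $(1-1/d)d^{-k}$. This sojourn has weight $x$ if $k=0$, and $y(pq)^{-k}$ otherwise. Lemma \ref{norms} gives $dpq>1$, so its mean weight is
\[
m=\Big(1-\frac1d\Big)\Big(x+\frac y{dpq-1}\Big).
\]

The chain then moves to $\mathcal H$. From there, let $X$ be the expectation of $\beta^{\#\text{contacts}}$ up to the hitting time of $0$, on the event that this time is finite. Let $\nu$ be the probability of returning to $\mathcal H$ without visiting $0$. Decomposing at the visits to $\mathcal H$ gives $1/r_d=d^2(1-\nu)$ and
\[
\frac1X=d^2\Big(1-\nu-\frac{2(d-1)(\beta-1)}{d^2}\Big)=\frac1{r_d}-\frac n{n-3},
\]
provided the right side is positive. In that case $\beta^{\#\text{contacts}}$ is also integrable over an excursion that never returns to $0$.

Split the trajectory into cycles, each made of a sojourn and the following excursion. The first cycle, and the cycle in progress at time $N$, have weight at most a constant times $(pq)^{-k}\beta^{\#\text{contacts}}$, which is integrable. So $\E\prod\psi_i\le C\sum_{j\ge0}(mX)^j$, and it remains to check that
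\begin{equation}\label{criterion}
m+\frac n{n-3}<\frac1{r_d}.
\end{equation}

For $d=4,5$, Lemma \ref{norms} gives $x\le0.39$ and $y\le0.64$, with $dpq\ge1.35$ and $dpq\ge1.28$ respectively. The left side of \eqref{criterion} is then at most $3.67$ and $3.75$.

For $d\ge6$, the quantities $(n+1)^2h_4$ and $(n+1)^3h_3^2$ decrease in $n$. Their values at $n=10$ give $x\le0.38$ and $y\le0.71$. Also $dpq-1\ge1.81/(2d-1)$. Hence $m\le0.8(d-1)$, while $n/(n-3)\le10/7$. In every case, \eqref{criterion} follows from Lemma \ref{return}.
\end{proof}

\section{Local Approximation by Trees}\label{trees}

Fix $\rho$ and $\tau<\infty$, and run the process up to time $\tau/(2d)$. The \emph{label} of an edge $e$ is $2dU_e$, and $e$ is \emph{active} if its label is at most $\tau$. Only active edges can open.

Let $\mathcal T$ be the random rooted tree in which each vertex has an independent constraint with law $\rho$, and the labels of the edges to its children form a unit Poisson process on $[0,\tau]$. The label of a non-root vertex is that of the edge to its parent.

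The following recursion is a finite-depth version of the one for the phantom saturation times of \cite{RSW}. Put $H_0(x)=\infty$. Call $x$ \emph{$r$-live} if its label is less than $H_r(x)$. Let $H_{r+1}(x)$ be the $\kappa_x$-th smallest label of an $r$-live child of $x$; it is $0$ if $\kappa_x=0$, and $\infty$ if there are too few such children. The root $v$ \emph{$r$-accepts} $m\in[0,\tau]$ if at most $\kappa_v-2$ of its $r$-live children have labels below $m$.

In $\mathcal T$, the labels of the $r$-live children of a vertex form a Poisson process. Its mean $\Lambda_r(s)$ on $[0,s]$ satisfies $\Lambda_0(s)=s$ and $\Lambda_{r+1}'=\P(\Poi(\Lambda_r)<\kappa)$. These are the Picard iterates for $\Lambda$. Poisson distribution functions are $1$-Lipschitz in the mean, so the probability $g_r(m)=\P(\Poi(\Lambda_r(m))\le\kappa-2)$ that the root $r$-accepts $m$ satisfies
\begin{equation}\label{picard}
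|g_r(m)-g(m)|\le|\Lambda_r(m)-\Lambda(m)|\le\frac{\tau^{r+1}}{(r+1)!}.
\end{equation}

\begin{lemma}\label{cert}
Consider a tree of active edges in $\LL^d$ with root $v$. Assume that it contains all the active edges at its vertices of depths $1,\dots,r$. Assume also that it contains all the active edges at $v$, except for at most two extra edges, whose labels are at most $m$.
\begin{enumerate}
\item[(a)] If $r$ is even and $v$ $r$-accepts $m$, then $v$ is unsaturated when each extra edge rings.
\item[(b)] Suppose that $r$ is odd, that there are two extra edges, and that the larger of their labels is $m$. If both open, then $v$ $r$-accepts $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ have depth $r+1-j\ge1$. We claim that if $j$ is even and $x$ is not $j$-live, then its parent edge never opens. We also claim that if $j$ is odd and $x$ is $j$-live, then $x$ is unsaturated when its parent edge rings.

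Use induction on $j$, the case $j=0$ being vacuous. In the odd case, fewer than $\kappa_x$ children with earlier labels are $(j-1)$-live, and the edges to the other earlier children never open. In the even case, at least $\kappa_x$ children with earlier labels are $(j-1)$-live. The edge to each of them opens unless $x$ is already saturated, so $x$ is saturated when its parent edge rings. This proves the claims.

In (a), at most $\kappa_v-2$ tree edges at $v$ with labels below $m$ can open, which leaves room for both extra edges. In (b), $v$ is unsaturated up to label $m$, so the edges to all $r$-live children with labels below $m$ open. There can be at most $\kappa_v-2$ of them.
\end{proof}

We next describe how such trees are found. We keep a set $D$ of \emph{discovered} vertices and a set of examined edges. Every examined edge has an end in $D$, and every examined active edge has both ends in $D$.

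A \emph{search} of depth $R$ and cap $B$ starts from an unprocessed vertex $v\in D$, and processes the vertices of depth less than $R$ in breadth-first order. To \emph{process} a vertex, reveal its constraint and then, one at a time, the labels of its unexamined edges.
\begin{itemize}
\item An active edge leading out of $D$ creates a child, which is added to $D$.
\item An active edge leading into $D$ is a \emph{collision}, and the vertex it hits is \emph{spoiled}.
\end{itemize}
The search is abandoned at the first collision, or when it has created $B$ children. Otherwise it is \emph{complete}. A complete search produces a tree containing all the active edges at the vertices it processed, except for the active edges at $v$ examined beforehand.

As in \cite{HL}, we project $\Z^d$ to $\Z^2$ by
\[
\Phi(x)=\Big(\sum_{i\le d/2}x_i,\ \sum_{i>d/2}x_i\Big).
\]
Mark each edge of a search tree with its increment under $\Phi$. Mark the edges of $\mathcal T$ with independent uniform elements of $\{\pm e_1,\pm e_2\}$.

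Call a vertex \emph{crowded} for a set $D$ if it has more than $d^{3/4}$ neighbours in $D$. Two vertices have at most two common neighbours, so $k$ crowded vertices force $|D|\ge kd^{3/4}-k^2$. Taking $k=\lceil d^{2/3}\rceil$ shows that, for large $d$,
\begin{equation}\label{crowded}
|D|\le d^{4/3}\quad\Longrightarrow\quad\text{at most $d^{2/3}$ vertices are crowded for $D$.}
\end{equation}

\begin{lemma}\label{couple}
Fix $R$ and $B$. Suppose that $v$ is not crowded for $D$, and that at most $d^{4/3}$ vertices of $D$ lie within distance $R$ of $v$. Given the past, the search from $v$ can be coupled with the same search of an independent copy of $\mathcal T$ so that, with probability $1-o(1)$, there is no collision and the two marked trees agree. The error is uniform in the past as $d\to\infty$.
\end{lemma}

\begin{proof}
Let $D_0$ be the part of $D$ within distance $R$ of $v$ when the search starts. Suppose that the vertex being processed is not crowded for $D_0$. By \eqref{crowded}, at most $d^{3/4}+d^{2/3}+B$ of its edges lead to discovered or crowded vertices. The probability that an unexamined one among them is active is $O(d^{-1/4})$.

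All its other edges are unexamined, and $d/2-o(d)$ of them carry each of the four marks. Each is active with probability $\tau/(2d)$, and then has a uniform label. So its marked children converge in total variation to those of a vertex of $\mathcal T$, and none of them is crowded. At most $B$ vertices are processed.
\end{proof}

\section{Proof of the Main Results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

The configuration increases with time, so we may take the smallest $t$ allowed. By translation invariance, it suffices to find an infinite cluster with positive probability.

In cases (I)--(III), call an edge of $\LL^2$ linked if its ends are joined by an open path of $\LL^d$. If all open clusters are finite, so are all clusters of linked edges. By planar duality, every box is then surrounded by a blocking contour. This has probability zero by Theorem \ref{peierls} and the Borel--Cantelli lemma.

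In case (IV), Theorem \ref{second} gives $\inf_N\P(Z_N>0)>0$. So, with positive probability, arbitrarily long open paths start from the neighbours of the origin. \qed

\subsection{Proof of Theorem \ref{high}}

As in Section \ref{paths}, $T_\tau$ is positive semidefinite. If $\P(\kappa\ge2)=0$, then $T_\tau=0$. Otherwise its kernel is strictly positive, and $\|T_\tau\|$ is strictly increasing in $\tau$. Thus $\|T_\tau\|<1$ for $\tau<\tau_c$, and $\|T_\tau\|>1$ for $\tau>\tau_c$. The limit in Theorem \ref{high} follows from the next two lemmas.

\begin{lemma}
If $\|T_\tau\|<1$, then $t_c(d,\rho)\ge\tau/(2d)$ for all large $d$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $\lambda:=\|T_\tau\|+3\delta\tau<1$. By \eqref{picard}, there is an odd $r$ with $g_r\le g+\delta$. Choose $B$ so that the search of $\mathcal T$ of depth $r+1$ is complete with probability at least $1-\delta$. Let $\ell=\lceil d^{5/4}\rceil$.

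Fix a self-avoiding path $v_0,\dots,v_\ell$. Condition on its labels $s_1,\dots,s_\ell\le\tau$, and put $m_i=s_i\vee s_{i+1}$. Start with the vertices of the path discovered and its edges examined. For $i=1,\dots,\ell-1$, skip $v_i$ if it is currently spoiled or crowded. Otherwise search from it with depth $r+1$ and cap $B$. Throughout, $|D|\le(B+1)(\ell+1)\le d^{4/3}$.

The path is \emph{refuted} at $v_i$ if the search is complete and $v_i$ does not $r$-accept $m_i$. By Lemma \ref{cert}(b), an open path is never refuted. Define
\[
\xi_i=\begin{cases}
\delta&\text{if $v_i$ is skipped},\\
1/\delta&\text{if the search from $v_i$ ends in a collision},\\
0&\text{if the path is refuted at $v_i$},\\
1&\text{otherwise}.
\end{cases}
\]
By Lemma \ref{couple}, the mean of $\xi_i$ given the past is at most $g(m_i)+3\delta$ for large $d$. Each collision spoils one vertex, and \eqref{crowded} applies to the final set $D$. So $\prod\xi_i\ge\delta^{d^{2/3}}$ if the path is not refuted. By Markov's inequality, this has conditional probability at most $\delta^{-d^{2/3}}\prod_i(g(m_i)+3\delta)$.

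Call a vertex \emph{bad} if it is the start of an active, unrefuted, self-avoiding path of length $\ell$. Labels have density $1/(2d)$, and there are at most $(2d)^\ell$ paths. Hence
\[
\P(0\text{ is bad})\le\delta^{-d^{2/3}}\int_{[0,\tau]^\ell}\prod_{i=1}^{\ell-1}\big(g(s_i\vee s_{i+1})+3\delta\big)\,ds\le\delta^{-d^{2/3}}\tau\lambda^{\ell-1}\le e^{-c\ell}
\]
for large $d$, with $c>0$ independent of $d$. Whether $x$ is bad depends only on the variables within distance $\ell+r+1\le2\ell$ of $x$.

Suppose that an infinite open self-avoiding path starts at $x_0=0$. All its vertices are bad. Let $x_{j+1}$ be the vertex following its last visit to the ball of radius $4\ell$ about $x_j$. The $x_j$ are at pairwise distance greater than $4\ell$, and consecutive ones are at distance $4\ell+1$. By independence, such a sequence of bad vertices $x_1,\dots,x_k$ exists with probability at most $\big((8\ell+3)^de^{-c\ell}\big)^k$. Since $\ell\ge d^{5/4}$, this tends to $0$ as $k\to\infty$ once $d$ is large.
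\end{proof}

The next proof passes from a branching random walk to oriented percolation, in the manner of Penrose \cite{Pe}.

\begin{lemma}
If $\|T_\tau\|>1$, then $t_c(d,\rho)\le\tau/(2d)$ for all large $d$.
\end{lemma}

\begin{proof}
Consider a line of descent $v_0,\dots,v_L$ from the root, with labels $s_1,\dots,s_L$, and put $s_0=\tau$. Let $r_i$ be the largest even integer not exceeding $L-i-1$. Call $v_L$ \emph{selected} if each $v_i$, $0\le i<L$, $r_i$-accepts $s_i\vee s_{i+1}$ in its subtree with the branch through $v_{i+1}$ removed. This is decided by a complete search of depth $L$.

By the Mecke formula, the mean number of selected vertices in $\mathcal T$ is
\[
\int_{[0,\tau]^L}\prod_{i=0}^{L-1}g_{r_i}(s_i\vee s_{i+1})\,ds\ \ge\ c\,\langle1,T_\tau^{L-1}1\rangle\ \ge\ c'\|T_\tau\|^L,
\]
with $c,c'>0$ independent of $L$. The first inequality holds because $g_r\ge e^{-\tau}\P(\kappa\ge2)>0$, the errors in \eqref{picard} are summable, and each value of $r$ is used at most twice.

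For odd $L$, simple random walk on $\Z^2$ is at $e_1$ after $L$ steps with probability of order $1/L$. Fix an odd $L$ for which the mean number of selected vertices with total mark $e_1$ is at least $3$. The same then holds for $e_2$.

Choose $\delta>0$ so that oriented site percolation on $\Z_+^2$ with parameter $1-3\delta$ is supercritical. By the law of large numbers, fix $N\ge(2L+1)^2$ so that, with probability at least $1-\delta$, $N$ copies of $\mathcal T$ contain at least $2N$ selected vertices of each of these two kinds. Then fix $B$ so that all $N$ searches are complete with probability at least $1-\delta$.

Start with $2N$ discovered vertices in $\Phi^{-1}(0)$, which are the \emph{seeds} of the site $0$. Treat the sites $z\in\Z_+^2$ that have seeds in order of increasing $z_1+z_2$. At $z$, search from $N$ unspoiled seeds in turn, with depth $L$ and cap $B$, and stop if a search is abandoned. The site is \emph{good} if all $N$ searches are complete and together find at least $2N$ selected vertices in each of $\Phi^{-1}(z+e_1)$ and $\Phi^{-1}(z+e_2)$. In that case, $2N$ of those in $\Phi^{-1}(z+e_i)$ become the seeds of $z+e_i$, unless that site already has seeds.

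Each site $z$ causes at most one collision, at a vertex whose projection lies within distance $L$ of $z$. So at most $(2L+1)^2\le N$ seeds of any site are spoiled, and $N$ unspoiled seeds are always available. Each site also discovers at most $NB$ vertices, all projecting within distance $L$ of it. Since $\Phi$ is $1$-Lipschitz, the number of discovered vertices within distance $L$ of a seed is bounded independently of $d$.

By Lemma \ref{couple}, for large $d$ every treated site is good with conditional probability at least $1-3\delta$. With positive probability there are thus infinitely many good sites. Joining lines of descent then gives arbitrarily long self-avoiding paths from the initial seeds. By Lemma \ref{cert}(a), every vertex of such a path, except perhaps the last, is unsaturated when its path edges ring. So all edges of the path but perhaps the last are open, and one of the initial seeds lies in an infinite cluster.
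\end{proof}

It remains to prove that $\tau_c<\infty$ when $\E[\kappa(\kappa-2)]>0$. In this case $\Lambda(\tau)\to\infty$. Test $T_\tau$ against $f=\Lambda'$ and substitute $x=\Lambda(s)$. As $\tau\to\infty$,
\begin{align*}
\langle f,T_\tau f\rangle&=\int_0^{\Lambda(\tau)}2x\,\P(\Poi(x)\le\kappa-2)\,dx\longrightarrow\E[\kappa(\kappa-1)],\\
\|f\|^2&=\int_0^{\Lambda(\tau)}\P(\Poi(x)\le\kappa-1)\,dx\longrightarrow\E[\kappa].
\end{align*}
If $\E[\kappa]<\infty$, the ratio of these two quantities eventually exceeds $1$. If $\E[\kappa]=\infty$, use $\int_0^a2x\psi(x)\,dx\ge(\int_0^a\psi)^2$, valid for $0\le\psi\le1$. It gives $\langle f,T_\tau f\rangle\ge(\|f\|^2-1)^2$ for large $\tau$, so the ratio diverges. In both cases $\|T_\tau\|>1$ for large $\tau$, which completes the proof. \qed

\end{document}
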